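\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{Logarithmic stability for piecewise smooth conductivities\\ with unknown interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Calder\'on's problem in dimension $n\ge3$ for a piecewise $C^2$ conductivity that jumps across unknown closed surfaces. We prove that the conductivity depends on the Dirichlet-to-Neumann map with a logarithmic modulus of continuity, which is the best possible type. The surfaces may be nested in any way, and no part of the conductivity is assumed known.
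\end{abstract}

\section{Introduction}
Let a bounded domain $\Omega\subset\R^n$ be occupied by a conductor of conductivity $\sigma$. A voltage $f\in H^{1/2}(\partial\Omega)$ produces the potential $u\in H^1(\Omega)$ that solves
\[
\dv(\sigma\nabla u)=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega .
\]
The Dirichlet-to-Neumann map $\Lambda_\sigma$ sends $f$ to the current $\sigma\partial_\nu u|_{\partial\Omega}$. Calder\'on's problem \cite{c} is to recover $\sigma$ from $\Lambda_\sigma$. We study the stability of this recovery when $n\ge3$ and $\sigma$ has jumps at unknown places.

There are two classical stability theorems. Alessandrini \cite{a} proved a logarithmic estimate for an unknown smooth conductivity. Alessandrini and Di Cristo \cite{adc}, building on Isakov's uniqueness theorem \cite{i}, proved one for $\sigma=1+(k-1)\chi_D$, where only the inclusion $D$ is unknown and $\Omega\setminus\overline D$ is connected. In neither case can the logarithm be avoided \cite{m,dcr}.

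The purpose of this paper is to let both the interfaces and the smooth pieces be unknown, with no topological restriction. Theorem \ref{main} shows that the stability is still given by a single logarithm. The simplest case not covered by \cite{a,adc} is one inclusion in an unknown smooth background. Even there we are not aware of an earlier stability estimate for $n\ge3$.

Several related results should be mentioned. Kohn and Vogelius \cite{kv} proved uniqueness for piecewise analytic conductivities. Lipschitz estimates hold in some finite dimensional classes, for instance when the partition is known \cite{av} or the inclusion is a polygon in a layered medium \cite{bfv}. In the plane, quasiconformal methods give logarithmic stability for large classes of discontinuous conductivities \cite{cfr}. In three dimensions uniqueness has recently been extended to some H\"older classes \cite{liu}, which exclude jumps, and it fails for general bounded measurable conductivities \cite{o1}.

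The natural approach is to recover one layer at a time. But a layer that is known only up to a logarithmic error spoils the data for the next one, so every layer costs a further logarithm. We therefore do not compare the conductivities until the last step. We compare instead the potentials $u_1,u_2$ that two conductivities produce from the same voltage. We show that $u_1(x)$ is controlled by the values of $u_2$ in a small ball around $x$, up to an exponentially small error. There are three steps.
\begin{enumerate}
\item[a)] Such a control holds on balls of any fixed radius.
\item[b)] The radius can be halved, at all points at once, at the price of a fixed factor in the exponent of the error. Away from the interfaces this follows from a maximum principle for the logarithm of the radius. At the interfaces it follows from a Carleman estimate with linear weights in transversal directions, which we prove by reflection.
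\item[c)] After iterating b), the correspondence $u_2\mapsto u_1$ behaves like a differential operator of finite order. So does its inverse, and this forces the order to be zero.
\end{enumerate}
The idea of passing from one equation to the other by functionals carried by shrinking balls is due to \cite{o2}, where it gives uniqueness for smooth metrics; see also \cite{x}. We do not use the results of those papers. Convexified limiting weights come from \cite{ksu}, weights with a corner at an interface from \cite{lrr}, and the quantitative Runge argument from \cite{rs}.

Section 2 contains the assumptions and the main result. In Section 3 we deduce it from four Propositions, which are proved in Section 4.

\section{The main result}
\begin{definition}
A compact set $\Sigma\subset\R^n$ is a hypersurface of class $C^3$ with constants $\bar r,E$ if, for every $P\in\Sigma$, there are Cartesian coordinates centred at $P$ in which
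\[
\Sigma\cap B_{\bar r}=\{x\in B_{\bar r}:x_n=\varphi(x')\},\qquad \varphi(0)=|\nabla\varphi(0)|=0,\qquad\|\varphi\|_{C^3}\le E .
\]
We do not require $\Sigma$ to be connected.
\end{definition}
Given $\bar r,E>0$, we make the following assumptions.
\begin{enumerate}
\item[(H1)] $\Omega$ is a domain of diameter at most $E$, and $\partial\Omega$ is a hypersurface of class $C^3$ with constants $\bar r,E$.
\item[(H2)] $E^{-1}\le\sigma\le E$, and there is a hypersurface $\Sigma$ of class $C^3$ with constants $\bar r,E$ such that $\partial\Omega\subset\Sigma\subset\overline\Omega$. In $\Omega\setminus\Sigma$ the function $\sigma$ is of class $C^2$, up to $\Sigma$ from each side, and its first and second derivatives are bounded by $E$.
\end{enumerate}
We call $n,\bar r,E$ the a priori data. Two conductivities $\sigma_1,\sigma_2$ satisfying (H2) have their own hypersurfaces $\Sigma_1,\Sigma_2$, and these may cross or touch each other in any way.

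\begin{theorem}\label{main}
Let $n\ge3$, let $\Omega$ satisfy (H1), and let $\sigma_1,\sigma_2$ satisfy (H2). If
\begin{equation}\label{data}
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_{H^{1/2}\to H^{-1/2}}\le\varepsilon,\qquad 0<\varepsilon<1/2,
\end{equation}
then
\[
\|\sigma_1-\sigma_2\|_{L^2(\Omega)}\le C|\log\varepsilon|^{-\eta},
\]
where $C,\eta>0$ depend only on the a priori data.
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that, for $i=1,2$, the set $\Sigma_i\cap\Omega$ is not empty and the jump of $\sigma_i$ at each of its points has modulus at least $1/E$. Then the Hausdorff distance between the interfaces satisfies
\[
d_{\mathcal H}(\Sigma_1\cap\Omega,\Sigma_2\cap\Omega)\le C|\log\varepsilon|^{-2\eta/n}.
\]
\end{corollary}

\begin{remark}
Our class contains smooth conductivities and smooth inclusions, so by \cite{m,dcr} the logarithmic type of the modulus is optimal. We make no claim about the best $\eta$, and our constants are not explicit. For the special conductivities of \cite{adc}, that paper needs only $C^{1,\alpha}$ interfaces.
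\end{remark}

\section{Proof of Theorem \ref{main}}
After a translation and a change of scale, $\overline\Omega\subset B_1$. We extend $\sigma_i$ by $1$ outside $\Omega$ and write $\LL_i=\dv(\sigma_i\nabla\cdot)$. We denote by $\|\cdot\|_U$ the norm of $L^2(U)$, and omit $U$ when it is the whole domain of the function. We put
\[
T=|\log\varepsilon|/8 .
\]
The theorem is trivial for bounded $T$, so $T$ will be large.

A \emph{pair} consists of $u_1,u_2\in H^1(B_4)$ with $\LL_iu_i=0$ and $u_1=u_2$ on $\partial B_4$. Each member determines the other, and $(1,1)$ is a pair. Let $\tilde u$ equal $u_2$ outside $\Omega$ and solve $\LL_1\tilde u=0$ in $\Omega$ with the same trace. Then
\[
\int\sigma_1\nabla\tilde u\cdot\nabla\phi=\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})u_2,\phi\rangle\qquad\text{for }\phi\in H^1_0(B_4).
\]
The energy estimates for $u_1-\tilde u$ and $u_1-u_2$ give
\begin{equation}\label{ext}
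\|u_1-u_2\|_{H^1(B_4\setminus\overline B_1)}\le C\varepsilon\|u_2\|,\qquad \|u_1\|\le C\|u_2\| .
\end{equation}
The same holds with the indices exchanged.

\begin{definition}
Let $A,\delta,\tau\ge0$. We say that the control $\CC(A,\delta,\tau)$ holds at $x\in B_3$ if, for every pair,
\[
|u_1(x)|\le e^{A}\,\big\|e^{-\tau(|\,\cdot\,-x|-\delta)_+}u_2\big\| .
\]
\end{definition}
The control becomes weaker when $A$ or $\delta$ increases, or when $\tau$ decreases. By (\ref{ext}) and the mean value property,
\begin{equation}\label{triv}
\CC(C\log T,0,T)\quad\text{holds on }B_3\setminus B_{3/2}.
\end{equation}

In the next two Propositions we assume (\ref{data}). The first starts an iteration and the second is its step.

\begin{proposition}\label{p1}
For every $\delta>0$ there is $C_\delta$, depending only on $\delta$ and the a priori data, such that $\CC(C_\delta\log T,\delta,T/C_\delta)$ holds on $B_3$ whenever $T\ge C_\delta$.
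\end{proposition}

\begin{proposition}\label{p2}
There is $C_0\ge2$, depending only on the a priori data, with the following property. Suppose that $\CC(A,\delta,\tau)$ holds on $B_3$, where
\[
\delta\le1/C_0,\qquad 2\le\tau\le T,\qquad \tau\delta\ge C_0(A+\log T).
\]
Then $\CC\big((1-1/C_0)A+C_0\log T,\ \delta/2,\ \tau/C_0\big)$ holds on $B_3$.
\end{proposition}

The other two Propositions turn a control on very small balls into an estimate for the conductivities.

\begin{proposition}\label{p3}
Let $m,\gamma>0$ and $\delta=T^{-\gamma}$. Suppose that, for every pair and every $x\in B_3$,
\begin{equation}\label{fin}
|u_1(x)|\le T^m\|u_2\|_{B_\delta(x)}+e^{-T^{1/4}}\|u_2\|,
\end{equation}
and that the same is true with the indices exchanged. Then every pair satisfies
\[
\|\nabla(u_1-u_2)\|_{B_2}\le CT^{-\eta}\|u_1\|,
\]
where $C,\eta>0$ depend only on $m,\gamma$ and the a priori data.
\end{proposition}

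\begin{proposition}\label{p4}
If $\|\nabla(u_1-u_2)\|_{B_2}\le\kappa\|u_1\|$ for every pair, then $\|\sigma_1-\sigma_2\|_\Omega\le C\kappa$, where $C$ depends only on the a priori data.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{p1} with $\delta=1/C_0$, and then apply Proposition \ref{p2} repeatedly. After $k$ steps we obtain $\CC(A_k,\delta_k,\tau_k)$ on $B_3$, with
\[
A_k\le m\log T,\qquad \delta_k=2^{-k}/C_0,\qquad \tau_k=T/(C_\delta C_0^k),
\]
where $m=\max(C_\delta,C_0^2)$. For large $T$ the hypotheses of Proposition \ref{p2} remain valid as long as $(2C_0)^k\le T^{1/2}$. Take the largest such $k$. Then $2\delta_k\le T^{-\gamma}$ with a fixed $\gamma>0$, and $\tau_k\delta_k\ge cT^{1/2}$. Splitting the weighted norm at distance $2\delta_k$ from $x$ gives (\ref{fin}). The roles of $\sigma_1$ and $\sigma_2$ are symmetric, so Propositions \ref{p3} and \ref{p4} complete the proof.
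\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $P\in\Sigma_1\cap\Omega$ and $t=\min\{c,\dist(P,\Sigma_2\cap\Omega)\}$, with $c$ small. Then $B_t(P)\subset\Omega$, and $\sigma_2$ oscillates by at most $Ct$ in this ball. The function $\sigma_1$ takes values at least $1/(2E)$ apart on two subsets of the ball, each of measure at least $ct^n$. Hence $t^{n/2}\le C\|\sigma_1-\sigma_2\|_\Omega$. Exchanging the indices concludes the proof.
\end{proof}

\section{Proofs of the auxiliary Propositions}
Let $\LL,\sigma,\Sigma$ refer to either conductivity. Let $\G$ be the inverse of $-\LL$ on $\R^n$, with decay at infinity.

We use Caccioppoli's inequality and the local boundedness of solutions without comment. If $\LL v\in L^2$, then $v$ is locally $H^2$ up to each side of $\Sigma$. Solutions satisfy interior $C^{1,\vartheta}$ estimates up to each side of $\Sigma$, for some $\vartheta>0$, also when the right hand side is the divergence of a piecewise H\"older field \cite{lv}.

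All cutoff functions $\chi$ will be of class $C^2$ with $\partial_\nu\chi=0$ on $\Sigma$. Then $[\LL,\chi]$ is a first order operator with bounded coefficients. Such cutoffs and partitions of unity exist at every scale, with the usual bounds. It suffices to compose smooth ones with a map close to the identity that agrees, in a thin layer, with the projection onto $\Sigma$.

We also need the three-ball inequality of C\^arstea and Wang \cite[Theorem 4.1]{cw}. There are $C$ and $\theta\in(0,1)$, depending only on the a priori data, such that for every ball $B$ of radius at most $1/C$ and every $w\in H^1(4B)$,
\begin{equation}\label{3b}
\|w\|_{2B}\le C\big(\|w\|_B+\|\LL w\|_{4B}\big)^{\theta}\big(\|w\|_{4B}+\|\LL w\|_{4B}\big)^{1-\theta}.
\end{equation}
The ball may meet $\Sigma$. Along a chain of $k$ balls, each contained in the double of the preceding one, iteration gives the exponent $\theta^k$ and a constant independent of $k$.

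We begin with four lemmas.

\begin{lemma}\label{runge}
Let $p\in B_3$ and $0<r,\kappa<1/10$. Suppose that $\LL v=0$ and $|v|\le1$ in $B_{3r}(p)$. Then there is a solution $u\in H^1(B_4)$ with $|u-v|\le\kappa$ in $B_r(p)$ and $\log\|u\|\le r^{-C}|\log\kappa|$.
\end{lemma}
\begin{proof}
Let $D=B_{3r/2}(p)$, $W=B_6\setminus B_5$ and $g\in L^2(D)$. Green's formula with a cutoff bounds $|\int gv|$ by $r^{-C}$ times the norm of $\G g$ on $B_{3r}(p)\setminus B_{2r}(p)$. Every point of this shell is joined to $W$ by a chain of $C|\log r|$ balls whose fourfold enlargements avoid $D$. By (\ref{3b}), with $\theta'=r^{C}$ and any $\kappa'>0$,
\[
\Big|\int gv\Big|\le r^{-C}\|\G g\|_W^{\theta'}\|g\|^{1-\theta'}\le\kappa'\|g\|+M\|\G g\|_W,\qquad M=(r^{-C}/\kappa')^{1/\theta'}.
\]
By the Hahn--Banach theorem and the symmetry of $\G$, there is $F\in L^2(W)$ with $\|F\|\le M$ and $\|v-\G F\|_D\le\kappa'$. Take $\kappa'=c\,r^{n/2}\kappa$ and $u=\G F$.
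\end{proof}

Let $O$ be a bounded connected open set and $\omega$ a unit vector. Let $\iota$ be a M\"obius transformation which is regular on $\overline O$, and denote its conformal factor by $\iota'$. We call $(O,\iota,\omega)$ \emph{admissible} for $\LL$ in either of two cases:
\begin{enumerate}
\item[(a)] $O$ does not meet $\Sigma$;
\item[(b)] $\iota$ is the identity, $O$ lies in a fixed tubular neighbourhood of $\Sigma$, and the signed distance $d$ to $\Sigma$ satisfies $|\omega\cdot\nabla d|\ge\alpha>0$ on $O$.
\end{enumerate}

\begin{lemma}\label{carl}
Let $(O,\iota,\omega)$ be admissible. Let $\psi$ be a quadratic polynomial such that
\begin{equation}\label{trace}
\nabla^2\psi(\omega,\omega)+\nabla^2\psi(e,e)\le-c_0<0\quad\text{for all unit vectors }e\perp\omega .
\end{equation}
Put $\varphi=s\,\omega\cdot\iota+\Lambda\,\psi\circ\iota$. There is $C_1$ such that the following hold for $0\le\Lambda\le s/C_1$.
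\begin{enumerate}
\item[(i)] If $v\in H^1$ has compact support in $O$ and $\LL v\in L^2$, then
\[
\|e^{-\varphi}v\|\le C\|e^{-\varphi}\LL v\| .
\]
\item[(ii)] If $\LL u=0$ in $O$ and $O'\Subset O$, then
\[
\sup_{O'}e^{-\varphi}|u|\le C(1+s)^C\sup_{O\setminus O'}e^{-\varphi}|u| .
\]
\end{enumerate}
The constants depend only on the a priori data and on $O,O',\iota,\psi,c_0,\alpha$.
\end{lemma}
\begin{proof}
Part (ii) follows from (i), applied to $\chi u$, and from interior estimates on balls of radius $c/(1+s)$. For bounded $s$, part (i) is the energy estimate. Adding a constant to $\Lambda$ changes the weight by a bounded factor. So we may assume that $\Lambda$ is large and $\Lambda/s$ is small.

We first treat the Laplacian, with $\iota$ the identity. Put $\Phi=-\varphi$, $H=-\nabla^2\psi$ and $f=e^\Phi w$, where $w\in H^2$ is supported in a fixed bounded set. Write $e^\Phi\Delta e^{-\Phi}=P+Q$, with
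\[
P=\Delta+|\nabla\Phi|^2,\qquad Q=-2\nabla\Phi\cdot\nabla-\Delta\Phi .
\]
Integration by parts gives
\[
\|e^\Phi\Delta w\|^2=\|Pf\|^2+\|Qf\|^2+4\Lambda\int\big[H(\nabla f,\nabla f)+H(\nabla\Phi,\nabla\Phi)f^2\big].
\]
Let $\mathcal E=\|\nabla f\|+s\|f\|$ and $\mathcal R=s^{-1}(\|Pf\|+\|Qf\|+\Lambda\mathcal E)$. Since $\nabla\Phi=-s\omega+O(\Lambda)$,
\[
\|\omega\cdot\nabla f\|\le C\mathcal R,\qquad \big|\,\|\nabla f\|^2-s^2\|f\|^2\big|\le C\mathcal R\mathcal E .
\]
By (\ref{trace}), the integral above is therefore at least
\[
\big(c_0-H(\omega,\omega)\big)\|\nabla f\|^2+H(\omega,\omega)s^2\|f\|^2-C\mathcal R\mathcal E\ge c\,\mathcal E^2-C\mathcal R\mathcal E .
\]
The last term is absorbed when $\Lambda/s$ is small. Using also $\|\nabla^2f\|\le\|Pf\|+Cs^2\|f\|$, we get
\begin{equation}\label{flat}
\sqrt\Lambda\,\mathcal N(w)\le C\|e^\Phi\Delta w\|,\qquad
\mathcal N(w)=s\|e^\Phi w\|+\|e^\Phi\nabla w\|+s^{-1}\|e^\Phi\nabla^2w\| .
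\end{equation}

In case (a), in the coordinates $\iota$, the operator $\LL$ is a positive function times $\Delta$, plus first order terms with bounded coefficients. These terms are absorbed for large $\Lambda$.

In case (b), choose the sign of $d$ so that $-\omega\cdot\nabla d\ge\alpha$. Let $y^*=y-2d\nabla d$ be the reflection across $\Sigma$, and write $w^*(y)=w(y^*)$. Let $\sigma_\pm$ be the traces of $\sigma$ from the sides $\pm d>0$. Extend $a=(\sigma_--\sigma_+)/(\sigma_-+\sigma_+)$ as a constant along the normals, and define
\[
w=\frac v{1+a}\quad\text{for }d>0,\qquad w=v-a\,w^*\quad\text{for }d<0 .
\]
The traces of $w$ on $\Sigma$ agree. The condition $\sigma_-\partial_\nu v_-=\sigma_+\partial_\nu v_+$ gives $\partial_\nu v_-=(1-a)\partial_\nu w_+$, so the normal derivatives of $w$ agree too. Hence $w\in H^2$.

For $d>0$ we have $|\Delta w|\le C(|\LL v|+|\nabla w|+|w|)$. The differential of the reflection is orthogonal up to an error $O(|d|)$. So for $d<0$,
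\[
|\Delta w|\le C\big(|\LL v|+|\nabla w|+|\Delta w|^*+|d|\,|\nabla^2w|^*+|\nabla w|^*+|w|^*\big).
\]
On this side $\Phi(y)\le\Phi(y^*)-\alpha s|d|$, and $|d|e^{-\alpha s|d|}\le C/s$. Consequently
\[
\|e^\Phi\Delta w\|\le C\|e^\Phi\LL v\|+C\mathcal N(w),\qquad \|e^\Phi v\|\le C\|e^\Phi w\| .
\]
For large $\Lambda$, (\ref{flat}) now gives (i).
\end{proof}

A linear weight cannot be transversal to a closed surface everywhere. On the whole space we therefore accept a small exponential loss.

\begin{lemma}\label{glob}
For every $\kappa>0$ there is $C_\kappa$ with the following property. If $v\in H^1(\R^n)$ is supported in $\overline B_4$ and $\LL v\in L^2$, then
\[
\|e^{\xi\cdot y}v\|\le C_\kappa e^{\kappa|\xi|}\|e^{\xi\cdot y}\LL v\|\qquad\text{for all }\xi\in\R^n .
\]
\end{lemma}
\begin{proof}
Write $\xi=s\omega$ with $|\omega|=1$. We may assume that $\kappa$ is small and $s$ is large. Let $D$ be a bounded function, equal to $\dist(\cdot,\Sigma)$ near $\Sigma$ and with bounded $C^2$ norm off $\Sigma$. For a small fixed $b>0$, the function
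\[
\Psi=\omega\cdot y+\kappa(|y|^2+bD)
\]
satisfies $\nabla^2\Psi\ge\kappa I$ in the sense of distributions.

At a point $p\in\Sigma$, the vectors $\omega+\kappa(2p\pm b\nu)$ are subgradients of $\Psi$. One of them, say $\xi_p$, satisfies $|\xi_p\cdot\nu|\ge\kappa b$. At a point $p\notin\Sigma$, put $\xi_p=\nabla\Psi(p)$. In both cases $(B_r(p),\mathrm{id},\xi_p/|\xi_p|)$ is admissible for small $r$. For small $\kappa'>0$,
\[
\Psi_p:=\Psi(p)+\xi_p\cdot(y-p)+\kappa'|y-p|^2\le\Psi-\tfrac\kappa4|y-p|^2 .
\]
Apply Lemma \ref{carl}(i) to $\chi v$ with the weight $e^{s\Psi_p}$, where $\chi$ is supported in $B_r(p)$ and equals $1$ on $B_{r/2}(p)$. The commutator is supported where $\Psi_p\le\Psi-c\kappa r^2$. Choose $r'<r/2$ so small that $\Psi\le\Psi_p+c\kappa r^2/2$ on $B_{r'}(p)$. Then
\[
\|e^{s\Psi}v\|_{B_{r'}(p)}\le Ce^{\kappa s}\|e^{s\Psi}\LL v\|+Cs\,e^{-c\kappa r^2s/2}\|e^{s\Psi}v\| .
\]
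Cover $\Sigma$ by such balls of one radius, and the rest of $\overline B_4$ by such balls of a smaller radius. The number of balls depends only on $\kappa$ and the a priori data. Sum the inequalities and absorb the last term. Since $\Psi-\omega\cdot y=O(\kappa)$, the lemma follows after renaming $\kappa$.
\end{proof}

The last lemma deduces a control from bounds against finitely many exponential weights. Fix $x\in B_3$ and unit vectors $\omega_1,\dots,\omega_J$ such that
\[
\max_j\omega_j\cdot z\ge|z|/\lambda\qquad\text{for all }z\in\R^n .
\]
Given $\delta,\tau$ and $c_1>0$, we consider two situations.
\begin{enumerate}
\item[(G)] $\delta=10$, $O=\R^n$, $\phi_j=\omega_j\cdot(y-x)$, and $\|u\|_{j,s}=\|e^{-s\phi_j}u\|$.
\item[(L)] $O=B_r(p)\subset B_3$, $x\in B_{r/2}(p)$, and each $(B_{2r}(p),\iota,\omega_j)$ is admissible for $\LL_2$. Here $\phi_j=\omega_j\cdot(\iota(y)-\iota(x))/\iota'(x)$, and
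\[
\|u\|_{j,s}=\|e^{-s\phi_j}u\|_O+e^{-c_1\tau}\|u\| .
\]
\end{enumerate}

\begin{lemma}\label{glue}
Suppose that $\CC(A,\delta,\tau)$ holds at $x$. Suppose also that, for some $A',\beta\ge0$ and every pair,
\begin{equation}\label{lin}
|u_1(x)|\le e^{A'+\beta\delta s}\|u_2\|_{j,s},\qquad 1\le j\le J,\quad0\le s\le c_1\tau .
\end{equation}
Let $\beta'>\lambda\beta$, and in case (G) let $\beta'\delta<1$. Then $\CC(A'+C\log\tau,\beta'\delta,\tau/C)$ holds at $x$, provided that $\tau\ge C$, that $\tau\delta\ge C(A+A'+\log\tau)$ and, in case (L), that $\delta\le1/C$. The constant $C$ depends only on the a priori data, on $\beta,\beta',c_1$, on the $\omega_j$, and on $O,\iota,\alpha$.
\end{lemma}
\begin{proof}
Here $\LL=\LL_2$. Call $\mu\in L^2(\R^n)$ a \emph{representative} if it is supported in $\overline B_4$ and $u_1(x)=\int\mu u_2$ for every pair. If $g$ is supported outside $\overline B_4$, then $\G g$ is a solution in $B_4$. Hence the potentials $\G\mu$ of all representatives agree outside $B_4$. Conversely, if $w\in H^1_{loc}$ agrees with them outside $B_4$ and $\LL w\in L^2$, then $-\LL w$ is a representative.

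Define the dual norm $\|\mu\|^*_{j,s}$ as follows. In case (G) it is $\|e^{s\phi_j}\mu\|$. In case (L) it is the infimum of $\max\{\|e^{s\phi_j}\mu'\|,\,e^{c_1\tau}\|\mu''\|\}$ over the decompositions $\mu=\mu'+\mu''$ with $\mu'$ supported in $\overline O$. We may assume $c_1\le r/4$ in that case. Fix $\kappa\in(0,1)$ with $\lambda(\beta+3\kappa)<\beta'$.

\emph{Step 1.} Let $S=\lfloor c_2\tau\rfloor$, with $c_2$ small. We claim that the difference $\mu$ of any two representatives satisfies
\begin{equation}\label{diff}
\|e^{s\phi_j}\G\mu\|_O\le Ce^{\kappa\delta s}\|\mu\|^*_{j,s},\qquad0\le s\le S .
\end{equation}
In case (G) this is Lemma \ref{glob}. In case (L), normalize $\|\mu\|^*_{j,s}=1$. The function $\G\mu$ vanishes outside $B_4$, and its norm is at most $Ce^{Cs}$. Outside $O$ its source has norm at most $e^{-c_1\tau}$. By (\ref{3b}), its norm on $B_{2r}(p)\setminus B_{3r/2}(p)$ is at most $Ce^{Cs-c\tau}$. Cut off in this shell and apply Lemma \ref{carl}(i) with $\Lambda=0$. If $c_2$ is small, (\ref{diff}) follows.

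\emph{Step 2.} By the Hahn--Banach theorem there are representatives $\mu_{j,s}$, for $s=0,1,\dots,S$, and $\mu_*$ such that
\[
\|\mu_{j,s}\|^*_{j,s}\le e^{A'+\beta\delta s},\qquad \|e^{\tau(|y-x|-\delta)_+}\mu_*\|\le e^A .
\]
In particular $\|\mu_*\|^*_{j,S}\le e^{A+2\delta S}$. Put $\mu_j=\mu_{j,S}$, $w_j=\G\mu_j$ and $w_*=\G\mu_*$.

We use the variable $z=(y-x)/\delta$ and the unit vectors $e_j=\nabla\phi_j(x)$, which differ from the $\omega_j$ by an orthogonal map. Let
\[
K=\beta'+2\lambda(\beta+7)+2,\qquad H_j(t)=\{|z|<K,\ e_j\cdot z>t\}.
\]
On $|z|<K$ we have $|\phi_j-\delta\,e_j\cdot z|\le\kappa\delta$, because $\delta$ is small in case (L). Write
\[
w_j=\G\mu_{j,0}+\sum_{s<S}\G(\mu_{j,s+1}-\mu_{j,s})
\]
and apply (\ref{diff}) to each term of the sum. Apply it also to $\mu_j-\mu_*$, with $s=S$. Since $\tau\delta$ is large compared with $A+A'+\log\tau$, we obtain
\begin{equation}\label{three}
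\|w_j\|_{H_j(\beta+2\kappa)}\le C\tau e^{A'},\qquad
\|\mu_j\|_{H_j(\beta+2\kappa)}+\|w_j-w_*\|_{H_j(\beta+5)}\le e^{-c\tau\delta}.
\end{equation}

\emph{Step 3.} The following open sets cover $\R^n$:
\[
U_0=\{|z|<\beta'\},\qquad U_*=\{|z|>K-2\},
\]
\[
U_j=\big\{|z|<K-1,\ e_j\cdot z>\max(\beta+3\kappa,\,|z|/(2\lambda))\big\}.
\]
On $U_j\cap U_*$ we have $e_j\cdot z>\beta+7$, so there $w_j-w_*$ is small by (\ref{three}).

Now let $z\in U_j\cap U_k$. The outward radial segment from $z$ to $U_*$ stays in $U_j\cap U_k$. Its $\kappa$-neighbourhood lies in $H_j(\beta+2\kappa)\cap H_k(\beta+2\kappa)$. By (\ref{three}), the function $w_j-w_k$ is bounded in this neighbourhood, its source is small there, and it is small at the outer end. So (\ref{3b}), used a bounded number of times, and Caccioppoli's inequality give
\[
\|w_j-w_k\|_{H^1(U_j\cap U_k)}+\|w_j-w_*\|_{H^1(U_j\cap U_*)}\le e^{-c\tau\delta},
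\]
with a smaller $c$.

Take a partition of unity $\chi_0,\chi_j,\chi_*$ subordinate to the cover, and put
\[
w=\chi_*w_*+\sum_{j\ge1}\chi_jw_j .
\]
Since $U_0\subset B_4$, the function $\mu=-\LL w$ is a representative. On $U_0$ its norm is at most $\tau^Ce^{A'}$. Outside $U_0$ we have $\chi_*+\sum_{j\ge1}\chi_j=1$, so the commutators act only on the differences just estimated. There $\mu$ equals $\chi_*\mu_*$ plus a function supported in $|z|<K$, of norm at most $e^{-c\tau\delta}$. Finally $\|e^{\tau|y-x|/2}\chi_*\mu_*\|\le1$. Altogether,
\[
\|e^{(\tau/C)(|y-x|-\beta'\delta)_+}\mu\|\le\tau^Ce^{A'},
\]
which is the required control.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $x\in B_3$, $|\omega|=1$ and $s\le T$. Apply Lemma \ref{glob} to $\chi u_1$, where $\chi=1$ on $B_{7/2}$ and $\chi$ has compact support in $B_4$. In the commutator, (\ref{ext}) allows us to replace $u_1$ by $u_2$, because $\varepsilon e^{8s}\le1$. For every $\kappa>0$ we get
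\[
|u_1(x)|\le C_\kappa e^{\kappa s}\|e^{-s\omega\cdot(y-x)}u_2\| .
\]
The control $\CC(C,10,T)$ is trivially true. Apply Lemma \ref{glue} in case (G), with the coordinate vectors and their opposites, and with $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose that no $C_0$ works. Then for every integer $k\ge2$ there are conductivities and parameters which satisfy the hypotheses with $C_0=k$, but not the conclusion. Along this sequence
\begin{equation}\label{seq}
\delta\to0,\qquad \tau\le T,\qquad (A+\log T)/(\tau\delta)\to0 .
\end{equation}
After passing to a subsequence, the interfaces converge in $C^2$ to compact hypersurfaces $\Gamma_1,\Gamma_2$. Put $Z=\Gamma_1\cup\Gamma_2$. We omit the index $k$. From now on constants do not depend on $k$, and ``holds'' means ``holds for all large $k$''.

Let $V$ be the set of points $p\in B_3$ which have a neighbourhood where, for some $C$,
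\[
\CC\big((1-1/C)A+C\log T,\ C\delta,\ \tau/C\big)
\]
holds. Let $\rho(p)$ be the infimum of the numbers $\beta$ such that, for some $C$,
\[
\CC(A+C\log T,\ \beta\delta,\ \tau/C)
\]
holds in a neighbourhood of $p$. The set $V$ is open. The function $\rho$ is upper semicontinuous, and $\rho\le1$. By (\ref{triv}), all points of $B_3\setminus\overline B_{3/2}$ belong to $V$, and $\rho$ vanishes there.

We shall prove that $V=B_3$ and $\rho\equiv0$ for every sequence satisfying (\ref{seq}) and $\CC(A,\delta,\tau)$. This gives a contradiction. Indeed, by compactness of $\overline B_2$ and (\ref{triv}), the first statement yields $\CC((1-1/C)A+C\log T,C\delta,\tau/C)$ on all of $B_3$. The new parameters again satisfy (\ref{seq}). The second statement, applied to them, reduces the radius to $\delta/2$.

We shall use the following consequence of the definition of the control. Let $\phi$ be Lipschitz on $B_r(p)$. Suppose that $\CC(A_1,\delta_1,\tau/C)$ holds at $y\in B_{r/2}(p)$, with $\delta_1\le r/4$. If $c_1$ is small and $0\le s\le c_1\tau$, then
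\begin{equation}\label{test}
|u_1(y)|\le\exp\Big(A_1+s\sup_{B_{\delta_1}(y)}\phi\Big)\|u_2\|_s,
\end{equation}
where $\|u_2\|_s=\|e^{-s\phi}u_2\|_{B_r(p)}+e^{-c_1\tau}\|u_2\|$.

\emph{Step 1. Let $H$ be a $C^2$ hypersurface through $p\in B_2$, and let $H^-$ be one of its open sides near $p$. If $H^-\subset V$, then $p\in V$. If $\rho=0$ on $H^-$, then $\rho(p)=0$.}

Choose an orthonormal basis none of whose vectors is tangent at $p$ to $H$, $\Gamma_1$ or $\Gamma_2$. Let the $\omega_j$ be these vectors and their opposites, so that $\lambda=\sqrt n$. For small $r$, each $(B_{2r}(p),\mathrm{id},\omega_j)$ is admissible for both operators.

Take coordinates centred at $p$ in which $H^-$ contains $\{y_n<-K|y'|^2\}$ near $p$. Let $\alpha_0>0$ be the least modulus of the $n$-th components of the $\omega_j$. For small $l$, put $t=y_n+2Kl^2$ and
\[
O_1=\{|y'|<l,\ 0<t<2l\},\qquad
\psi=\frac{2|y'|^2}{l^2}+\frac{20}{\alpha_0^2}\Big(\frac tl-\frac{t^2}{4l^2}\Big).
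\]
Then $\psi$ satisfies (\ref{trace}) for every $\omega_j$. It is nonnegative on $O_1$, and at least $2$ on the top and on the lateral boundary. The bottom of $O_1$ is a compact subset of $H^-$. Given $\kappa\in(0,1/2)$, fix $l$ so small that $O_1\subset B_{r/2}(p)$ and $\psi(p)<\kappa$. Then choose an open set $O'\Subset O_1$ containing $p$, so large that every point of $O_1\setminus O'$ either satisfies $\psi\ge1$ or lies in a fixed compact set $F\subset H^-$.

On $F$ a control $\CC(A-g+C\log T,\beta\delta,\tau/C)$ holds. Under the first hypothesis we take $g=A/C$ and $\beta=C$. Under the second we take $g=0$ and $\beta=\kappa$. We may always decrease $g$, so we assume $(2C_1+1)g\le A$, with $C_1$ as in Lemma \ref{carl}.

Let $x$ be so close to $p$ that $x\in O'$ and $\psi(x)\le\kappa$. Let $\phi=\omega_j\cdot(y-x)$. We use (\ref{test}) with the above control on $F$, and with $\CC(A,\delta,\tau)$ where $\psi\ge1$. This gives
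\[
|u_1|\le\exp\big(A-g+C\log T+\beta\delta s+s\phi+(g+\delta s)\psi\big)\|u_2\|_s\quad\text{on }O_1\setminus O' .
\]
If $s\ge2C_1g$, then $g+\delta s\le s/C_1$, and Lemma \ref{carl}(ii) extends this bound to $O'$ with a larger $C$. Thus
\begin{equation}\label{gain}
|u_1(x)|\le\exp\big(A-g/2+C\log T+(\beta+\kappa)\delta s\big)\|u_2\|_s .
\end{equation}
If $s\le2C_1g$, we use (\ref{test}) with the control given by Proposition \ref{p1} for the radius $r/4$. It gives $|u_1(x)|\le e^{C\log T+s}\|u_2\|_s$. Since $s\le A-g$, (\ref{gain}) holds in this case too.

Now apply Lemma \ref{glue} in case (L). Under the first hypothesis it gives $p\in V$. Under the second it gives $\rho(p)\le2\sqrt n\,\kappa$, and $\kappa$ is arbitrary.

\emph{Step 2. $V=B_3$.}

Otherwise some ball contained in $V$ has a boundary point in $\overline B_{3/2}\setminus V$. This contradicts Step 1.

\emph{Step 3. Let $p\in B_2\setminus Z$. Let $\jmath$ be a M\"obius transformation regular at $p$, and let $b$ be a smooth function with negative definite Hessian. If $\rho\,\jmath'\le e^{b\circ\jmath}$ near $p$, then the inequality is strict at $p$.}

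An inversion $\iota_0$ with centre $z_*$ has $\log\iota_0'=-2\log|z-z_*|+\text{const}$. By the choice of $z_*$, the gradient of this function at $\jmath(p)$ can be made equal to any nonzero vector. Its Hessian is
\[
\frac{2}{|z-z_*|^2}\,(2e\otimes e-I),\qquad e=\frac{z-z_*}{|z-z_*|},
\]
and has nonpositive trace on every two-dimensional plane. We can therefore choose $\iota_0$, an inversion or the identity, so that $e^b\iota_0'$ has a critical point at $\jmath(p)$, where its Hessian has negative trace on every two-dimensional plane. At a critical point this property is invariant under conformal changes of variable.

Put $\iota=\iota_0\circ\jmath$, $q=\iota(p)$ and $M=(e^b\iota_0')\circ\iota_0^{-1}$. Then $\rho\,\iota'\le M\circ\iota$ near $p$. Fix $r$ so small that this holds on $B_{2r}(p)$, and that the closure of this ball avoids $Z$ and the pole of $\iota$.

Add a small multiple of $|z-q|^2$ to the second order Taylor polynomial of $M$ at $q$, and subtract a smaller constant. We obtain a quadratic polynomial $\psi$, satisfying (\ref{trace}) for every $\omega$, and two balls $D'\Subset D\Subset\iota(B_{r/2}(p))$ centred at $q$, such that
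\[
\psi>M\quad\text{on }\overline D\setminus D',\qquad 0<\psi(q)<M(q).
\]
Let $\phi=\omega\cdot(\iota-\iota(x))$, with $x$ near $p$. The supremum of $\phi$ on $B_{\delta_1}(y)$ is at most $\phi(y)+\delta_1\iota'(y)+C\delta_1^2$. By the definition of $\rho$, compactness and (\ref{test}),
\[
|u_1|\le\exp\big(A+C\log T+s\phi+s\delta\,\psi\circ\iota\big)\|u_2\|_s\quad\text{on }\iota^{-1}(D\setminus D').
\]
Lemma \ref{carl}(ii), with $\Lambda=s\delta$, extends this bound to $\iota^{-1}(D')$.

Choose $\beta$ with $\psi(q)<\beta\,\iota'(p)<M(q)$. After replacing $s$ by $s/\iota'(x)$, we have proved (\ref{lin}) for all $x$ near $p$ and all $\omega$, with $A'=A+C\log T$. Choose the $\omega_j$ so dense on the sphere that $\lambda\beta\,\iota'(p)<M(q)$. Lemma \ref{glue} gives $\rho(p)\iota'(p)<M(q)$, as claimed.

\emph{Step 4. Let $H$ be a $C^2$ hypersurface through $p\in B_2$, and suppose that near $p$ the set $Z$ is contained in $H$. If $\rho=0$ on one side $H^-$, then $\rho=0$ in a neighbourhood of $p$.}

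By Step 1, $\rho=0$ on $H$ near $p$. Let $H^+$ be the other side. Take a small ball in $H^-$ tangent to $H$ at $p$, and let $\jmath$ be the inversion in its boundary. Then $\jmath(H^+)$ lies inside the ball. Take coordinates $z$ centred at $p$, with the positive $z_n$-axis pointing into the ball.

For small $h$, the cap $U=\jmath(H^+)\cap\{z_n<h\}$ is a small set whose boundary lies in $\jmath(H)\cup\{z_n=h\}$. The function $\tilde\rho=(\rho\,\jmath')\circ\jmath^{-1}$ is upper semicontinuous and bounded on $\overline U$, and it vanishes on $\jmath(H)$. So there is $C$ such that, for every $K>0$, the function
\[
b_K=C-|z|^2-K(h-z_n)
\]
satisfies $\tilde\rho\le e^{b_K}$ on $\partial U$. If $\tilde\rho\,e^{-b_K}$ had a maximum larger than $1$ in $U$, then $b_K$ plus a constant would contradict Step 3. Hence $\tilde\rho\le e^{b_K}$ in $U$. Letting $K\to\infty$ gives $\tilde\rho=0$ in $U$.

\emph{Step 5. $\rho\equiv0$.}

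Let $W$ be the interior of $\{\rho=0\}$. Apply Step 4 to spheres that touch $\partial W$ from inside $W$. It shows that $W$ contains every component of $B_3\setminus Z$ that it meets.

Let $Z'$ be the boundary of $\Gamma_1\cap\Gamma_2$ relative to $\Gamma_1$. It is a closed nowhere dense subset of $\Gamma_1$, so $B_3\setminus Z'$ is connected. Near each point of $Z\setminus Z'$, the set $Z$ is a single hypersurface. By Step 4, $W\setminus Z'$ is therefore closed in $B_3\setminus Z'$. It is also open and not empty, so $\rho=0$ outside $Z'$. Finally, Step 1 with $H=\Gamma_1$ gives $\rho=0$ on $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
We may assume that $T$ is large. By (\ref{fin}) and the Hahn--Banach theorem, for each $y\in B_3$ there is $\mu_y\in L^2(B_\delta(y))$ such that
\begin{equation}\label{mu}
\|\mu_y\|\le T^m,\qquad \Big|u_1(y)-\int\mu_yu_2\Big|\le e^{-T^{1/4}}\|u_2\| .
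\end{equation}
Let $r=T^{-\gamma'}$, where $\gamma'\le\gamma/2$ is so small that $r^{-C-1}\le T^{1/5}$ for the constant $C$ of Lemma \ref{runge}. Define
\[
N(y)=\sup\Big\{\Big|\int\mu_yv\Big|:\ \LL_2v=0\ \text{and}\ |v|\le1\ \text{in }B_r(y)\Big\}.
\]
Define $\mu'_y$ and $N'(y)$ in the same way, with the indices exchanged. Testing with constants shows that $N$ and $N'$ lie between $1/2$ and $CT^m$. We claim that
\begin{equation}\label{claim}
N(x)\le C\quad\text{if }x\in B_{5/2}\text{ and }\dist(x,\Sigma_1\cup\Sigma_2)\ge\sqrt r .
\end{equation}

Assume this for the moment. Apply (\ref{mu}) to the pair $(u_1-u_2(x),\,u_2-u_2(x))$. Since $u_2$ is Lipschitz, $|u_1(x)-u_2(x)|\le Cr\|u_1\|$ at all these points. By the piecewise $C^{1,\vartheta}$ estimates,
\[
|\nabla(u_1-u_2)|\le C(r^{1/2}+r^{\vartheta/2})\|u_1\|
\]
at the points of $B_2$ whose distance from $\Sigma_1\cup\Sigma_2$ is at least $2\sqrt r$. The remaining points have measure at most $C\sqrt r$, and there the gradients are bounded by $C\|u_1\|$. This proves the Proposition.

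Suppose now that (\ref{claim}) fails along a sequence, so that $N(x)\to\infty$ and $T\to\infty$. Starting from $x$, move to a point within distance $r\log T$ at which $N$ is more than twice as large, as long as this is possible. After at most $C\log T$ moves we reach a point $y_0$ with
\[
N(y_0)\to\infty,\qquad N\le2N(y_0)\ \text{ on }B_{r\log T}(y_0),\qquad \dist(y_0,\Sigma_1\cup\Sigma_2)\ge\sqrt r/2 .
\]
In the variable $z=(y-y_0)/r$, both equations converge to Laplace's equation on $\R^n$. We pass to subsequences freely.

By Lemma \ref{runge} and a diagonal argument, to each harmonic polynomial $P$ we can associate pairs $(u_1^P,u_2^P)$, linear in $P$, such that $u_2^P\to P$ locally uniformly in $z$ and $\|u_2^P\|\le C_P\exp(T^{1/5})$. By (\ref{mu}), the functions $u_1^P/N(y_0)$ converge locally uniformly to a harmonic function $SP$, and
\begin{equation}\label{Sb}
|SP(z)|\le2\sup_{B_1(z)}|P| .
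\end{equation}
By Liouville's theorem, $SP$ is a polynomial.

Next, let $v$ be solutions of $\LL_1v=0$ converging to $P$ uniformly on $|z|<1$. Then $N'(y_0)^{-1}\int\mu'_{y_0}v$ tends to a limit $\ell(P)$, which depends only on $P$. Taking $v=u_1^P/N(y_0)$, we find
\begin{equation}\label{zero}
\ell(SP)=\lim\frac{u_2^P(y_0)}{N(y_0)N'(y_0)}=0 .
\end{equation}

We show that neither $S$ nor $\ell$ vanishes identically. Fix an integer $k>2m/\gamma$, and a basis $P_i$ of the harmonic polynomials of degree at most $k$. We claim that every solution of $\LL_2v=0$ with $|v|\le1$ on $|z|<1$ can be written as
\begin{equation}\label{bers}
v=\sum_ic_iu_2^{P_i}+v',\qquad |c_i|\le C,\qquad|v'(z)|\le C|z|^{k+1}.
\end{equation}
This is a form of Bers' expansion \cite{be}. To prove it, multiply all solutions by $(\sigma_2/\sigma_2(y_0))^{1/2}$. The equation becomes $\Delta v=qv$, with $\|q\|_\infty\le Cr^2$.

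Let $X$ be the Banach space of functions on the unit ball that are bounded by a multiple of $|z|^{k+1}$. Let $R_0$ be the Newtonian potential on the unit ball, normalized by $\Delta R_0=I$. Let $R$ be obtained from $R_0$ by subtracting from its kernel the Taylor polynomial of degree $k$ at $z=0$. Splitting the integral at radius $2|z|$ shows that $R$ is bounded on $X$. So, for harmonic $h\in X$, the function $(I-Rq)^{-1}h\in X$ is a solution.

The map $I-R_0q$ is close to the identity, and it sends the bounded solutions isomorphically onto the bounded harmonic functions. Compose it with
\[
(c,h)\mapsto\sum_ic_iu_2^{P_i}+(I-Rq)^{-1}h .
\]
The result is a small perturbation of the isomorphism $(c,h)\mapsto\sum_ic_iP_i+h$. It is therefore invertible, with bounded inverse, and (\ref{bers}) follows.

The remainder in (\ref{bers}) contributes at most $CT^m(\delta/r)^{k+1}\to0$ to $\int\mu_{y_0}v$. Hence $1\le C\sum_i|SP_i(0)|$, and $S\ne0$. The same argument for $\LL_1$ gives $\ell\ne0$.

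Extend $S$ and $\ell$ by complex linearity. For $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$, let $P_{j,\zeta}(z)=(\zeta\cdot z)^j/j!$. As $\zeta$ varies, these functions span the homogeneous harmonic polynomials of degree $j$. The function
\[
z\mapsto S\big[P_{j,\zeta}(\cdot-z)\big](z)
\]
is a polynomial, and by (\ref{Sb}) it is bounded. It is therefore a constant $a_j(\zeta)$. The binomial formula gives
\[
SP_{j,\zeta}=\sum_{i\le j}a_i(\zeta)P_{j-i,\zeta}.
\]
Put $b_j(\zeta)=\ell(P_{j,\zeta})$. By (\ref{zero}), $\sum_{i\le j}a_ib_{j-i}=0$ for every $j$. Take the first $a_i$ and the first $b_j$ that do not vanish identically. They are polynomial functions on the cone $\zeta\cdot\zeta=0$, and their product is zero. This is impossible, because the cone is irreducible for $n\ge3$. Thus (\ref{claim}) is proved.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Put $g=\sigma_2/\sigma_1$. For every pair, every constant $c$ and every $\phi\in H^1_0(B_2)$,
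\begin{equation}\label{weak}
\Big|\int(g-c)\,\sigma_1\nabla u_1\cdot\nabla\phi\Big|=\Big|\int\sigma_2\nabla(u_1-u_2)\cdot\nabla\phi\Big|\le C\kappa\|u_1\|\,\|\nabla\phi\| .
\end{equation}

Let $p\in\Sigma_1$, and write $\Sigma_1=\{y_n=\varphi(y')\}$ in coordinates centred at $p$ as in Section 2. On each side of $\Sigma_1$, let $\bar\sigma$ be the limit of $\sigma_1$ at $p$ from that side. For $k<n$, define
\[
Y^k=y_k,\quad J^k=\bar\sigma(e_k+\partial_k\varphi\,e_n),\qquad Y^n=(y_n-\varphi)/\bar\sigma,\quad J^n=e_n .
\]
The fields $J^1,\dots,J^n$ are divergence free. On $B_{8r}(p)$, each $\sigma_1\nabla Y^k-J^k$ is piecewise Lipschitz and of size $O(r)$. Solve $\LL_1v^k=0$ in this ball with boundary values $Y^k$. The gradient estimate gives $|\sigma_1\nabla v^k-J^k|\le Cr$ on $B_{2r}(p)$. By Lemma \ref{runge}, there are pairs such that
\[
|\sigma_1\nabla u_1^k-J^k|\le Cr\quad\text{on }B_r(p),\qquad\|u_1^k\|\le C_r .
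\]

In the bi-Lipschitz coordinates $z=(y',\bar\sigma(y_n-\varphi))$ we have
\[
J^k\cdot\nabla_y\phi\,dy=\partial_{z_k}\phi\,dz .
\]
Let $U\subset B_r(p)$ be a ball in the variable $z$, centred at $p$ and of radius comparable to $r$. Let $c$ be the mean of $g$ on $U$ with respect to $dz$. By Bogovski\u\i's theorem \cite{bo}, there are $\phi_1,\dots,\phi_n\in H^1_0(U)$ with
\[
\sum_k\partial_{z_k}\phi_k=g-c,\qquad\|\nabla\phi_k\|\le C\|g-c\|_U,
\]
where $C$ does not depend on $r$. Use (\ref{weak}) with $u_1^k$ and $\phi_k$, and sum over $k$. This gives
\[
\|g-c\|_U\le C_r\kappa+Cr\|g-c\|_U .
\]
Fixing $r$ small, we obtain $\|g-c\|_U\le C\kappa$.

The same argument, with $\varphi=0$ and constant $\bar\sigma$, applies to smaller balls away from $\Sigma_1$. A bounded number of these sets cover $\overline B_{3/2}$. We can choose them so that any two are joined by a chain whose consecutive members overlap in measure bounded from below. Since $g=1$ outside $B_1$, it follows that $\|g-1\|_\Omega\le C\kappa$.
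\end{proof}

\end{document}
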